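# Equivalence of linear Gaussian causal models is ∀∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** When do two graphs define the same linear Gaussian structural equation model? We prove that this problem is complete for ∀∃ℝ, the universal-existential theory of the reals. This holds separately for acyclic mixed graphs, for factor analysis graphs, and for directed graphs with cycles. It holds even when the two graphs differ in one edge and their models satisfy the same polynomial equations. Hence, unless NP = coNP, none of the classical types of equivalence criteria for DAGs extends to any of these classes. We also give a four-vertex counterexample to the published transformational characterization of equivalence for cyclic graphs.

## 1. Introduction

### 1.1 The problem

A *mixed graph* $G$ has directed edges $u\to v$, bidirected edges $u\leftrightarrow v$, and no loops. Its linear Gaussian model is the set of covariance matrices
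$$\mathcal M(G)=\{(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}\}.$$
Here $\Lambda_{uv}=0$ unless $u\to v$, and $I-\Lambda$ is invertible. The matrix $\Omega$ is positive definite, with $\Omega_{uv}=0$ for $u\ne v$ unless $u\leftrightarrow v$.

We consider three standard classes.

* **Acyclic mixed graphs** have no directed cycle.
* **Directed graphs** have no bidirected edge, but may have cycles.
* **Factor analysis graphs** [9] have edges only from latent to observed vertices. Their model is $\mathcal M(G)=\{QQ^T+\Psi\}$, where $\Psi$ is positive diagonal and $Q_{vj}=0$ unless $j\to v$.

Two graphs are *equivalent* if $\mathcal M(G)=\mathcal M(H)$. They are *equivalent up to closure* if these sets have the same Euclidean closure. The second notion is the covariance equivalence of [12], since inversion is a homeomorphism of the positive definite cone.

Equivalence says which causal hypotheses cannot be distinguished by observational data. Deciding it is Question 3.5 in Drton's survey [8].

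### 1.2 Previous work

For DAGs there are three classical answers: skeletons and v-structures (Verma and Pearl [22]), covered edge reversals (Chickering [5]), and characteristic imsets (Studený, Hemmecke and Lindner [20]). Maximal ancestral graphs also have a polynomial-time test [1]. Beyond these classes, the following was known.

* For bow-free acyclic graphs, Nowzohour et al. [17] gave some necessary and some sufficient conditions. Van Ommen [18] gave a randomized polynomial-time test for equality of Zariski closures.
* For cyclic graphs, Améndola et al. [2] and Johnson and Semnani [12] gave sufficient conditions.
* Ghassami, Yang, Kiyavash and Zhang [11] stated a necessary and sufficient condition for directed graphs, in terms of sequences of Givens rotations. We show that its necessity part is false.
* Dai et al. [6] recently characterized equivalence for *non-Gaussian* linear models. Recent work on Gaussian models with confounding targets coarser relations [4, 14].

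Hardness was known for neighbouring problems. Markov equivalence under the $\mu$-separation criterion for stochastic processes is coNP-complete [15, 16]. Parameter identification is ∀ℝ-hard when a covariance matrix is part of the input [7]. To our knowledge, no hardness result was known for the present problem, whose input is two graphs and contains no numbers.

### 1.3 Results

The class ∀∃ℝ consists of the problems that reduce in polynomial time to deciding sentences $\forall x\in\mathbb R^p\,\exists y\in\mathbb R^q\,\varphi(x,y)$ with $\varphi$ quantifier-free. It contains $\Pi_2^{\mathrm p}$, hence both NP and coNP.

**Theorem 1.** *In each of the three classes, deciding equivalence is ∀∃ℝ-complete, and so is deciding equivalence up to closure. The same holds for arbitrary mixed graphs.*

*More precisely, fix one of the three classes. From a ∀∃-sentence $\Phi$ one can compute in polynomial time graphs $G,H$ in that class, where $H$ is $G$ plus one edge, such that:*

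* *(a) if $\Phi$ is true, then $\mathcal M(H)=\mathcal M(G)$;*
* *(b) if $\Phi$ is false, then $\mathcal M(H)\not\subseteq\overline{\mathcal M(G)}$;*
* *(c) in both cases, $\mathcal M(G)$ and $\mathcal M(H)$ have the same Zariski closure.*

By (c), the problem stays hard for models with the same dimension, the same conditional independences and the same equality constraints.

**Corollary 2.** *Fix one of the three classes and one of the two notions of equivalence.*

1. *Unless P = NP, there is no criterion for equivalence that can be checked in polynomial time.*
2. *Unless NP = coNP, equivalence is not characterized by polynomially long sequences of polynomial-time checkable moves. This holds even if the moves may pass through arbitrary objects of polynomial size.*
3. *Unless NP = coNP, equivalence is not characterized by equality of vectors $c_G=c_H$ whose coordinates have indices of polynomial length and are each computable in polynomial time.*

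The three items rule out analogues of the criteria in [22], [5] and [20], respectively. The next result needs no complexity assumption.

**Theorem 3.** *Let $G$ consist of the cycle $1\to2\to3\to1$ and the edges $0\to1$, $0\to2$, $0\to3$. Let $H$ be $G$ plus the edge $1\to0$. Then $\mathcal M(G)=\mathcal M(H)$, but no sequence of the moves of [11] takes $H$ to a subgraph of $G$. Thus the "only if" parts of Theorems 1 and 2 of [11] are false.*

The main theorem of [12] uses only the soundness of these moves and is unaffected.

### 1.4 Method

Johnson and Semnani [12], building on [11], treat a graph as a list of column supports of a factor $Q$ and prove equivalence by orthogonal transformations of $Q$. Their key step is to pass through lists that are not graphs. They borrow an auxiliary support, move it through the other columns, and cancel it at the end.

In [12] the borrowed support is a formal invertible variable. We make it an actual column and ask when the other columns can absorb it. Sending it around a cycle gives Theorem 3. For Theorem 1, we construct columns that absorb it exactly when a given sentence is true (Sections 4–6). We then convert these lists of supports back into graphs (Section 7).

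## 2. Gram cones

A *pattern* is a set $F\subseteq V\times C$, where $V$ indexes rows and $C$ indexes columns. Let $\mathbb R^F$ be the space of real $V\times C$ matrices that vanish outside $F$, and put
$$\Gamma(F)=\{QQ^T:Q\in\mathbb R^F\}.$$
This cone is closed, because $\|Q\|^2=\operatorname{tr}(QQ^T)$ for the Frobenius norm. Cones of this kind, in particular for cycles, were studied by Drton and Yu [10].

We use two elementary facts. The first holds at any rank. The second underlies the identification theorem of Anderson and Rubin [3].

**(O)** If $Q_1,Q_2$ have the same size and $Q_1Q_1^T=Q_2Q_2^T$, then $Q_2=Q_1U$ for some orthogonal $U$.

**(AR)** If $Q$ has $d$ columns and $A,B$ are invertible $d\times d$ matrices, then
$$QQ^T=(QA^T)(BA^T)^{-1}(BQ^T).$$

Write $\operatorname{off}(K)$ for the off-diagonal part of $K$. If $F$ has $m$ columns, let $\widehat F$ be obtained by appending $2m$ rows with no prescribed zeros. We write elements of $\mathbb R^{\widehat F}$ as stacks $(Q;A;B)$, with $A$ and $B$ of size $m\times m$.

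**Lemma 4.** *Let $Q$ be any real $V\times C$ matrix.*

1. *If $QQ^T\in\Gamma(F)$, then $\widehat Q\widehat Q^T\in\Gamma(\widehat F)$ for every stack $\widehat Q=(Q;A;B)$.*
2. *Let $\widehat Q=(Q;I;I)$. If $\operatorname{off}(\widehat Q\widehat Q^T)$ lies in the closure of $\operatorname{off}(\Gamma(\widehat F))$, then $QQ^T\in\Gamma(F)$.*

*Proof.* (1) By (O), $QU\in\mathbb R^F$ for some orthogonal $U$. Then $\widehat QU\in\mathbb R^{\widehat F}$.

(2) Take stacks $(Q_n;A_n;B_n)\in\mathbb R^{\widehat F}$ whose off-diagonal Gram entries converge to those of $\widehat Q$. Then $B_nA_n^T\to I$, $Q_nA_n^T\to Q$ and $B_nQ_n^T\to Q^T$. So $A_n$ and $B_n$ are eventually invertible, and (AR) gives $Q_nQ_n^T\to QQ^T$. The claim follows because $\Gamma(F)$ is closed. ∎

For a directed graph $G$, call a square matrix $Y$ *admissible* if it is invertible, has no zero on its diagonal, and has $Y_{uv}=0$ for $u\neq v$ unless $u\to v$. Up to the signs of their columns, these are exactly the matrices $(I-\Lambda)\Omega^{-1/2}$. Hence, as in [11, 12],
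$$\{\Sigma^{-1}:\Sigma\in\mathcal M(G)\}=\{YY^T: Y\text{ admissible for }G\}.\tag{1}$$

## 3. Proof of Theorem 3

For $H$, the permitted supports of columns $0,1,2,3$ are
$$\{0,1\},\qquad\{0,1,3\},\qquad\{0,1,2\},\qquad\{0,2,3\}.$$
For $G$, the first support is $\{0\}$ and the others are the same. Clearly $\mathcal M(G)\subseteq\mathcal M(H)$.

Conversely, let $Y^0$ be admissible for $H$. Consider all matrices $Y$ with the supports permitted by $H$ such that
$$YY^T=Y^0(Y^0)^T\qquad\text{and}\qquad |Y_{ii}|\ge|Y^0_{ii}|\quad(i=1,2,3).$$
They form a nonempty compact set. Choose $Y$ in this set with $|Y_{11}|$ maximal, and perform three plane rotations.

1. Rotate columns $0$ and $1$ to make entry $(1,0)$ zero. Column $0$ is now supported on $\{0,3\}$.
2. Rotate columns $0$ and $3$ to make entry $(3,0)$ zero. Column $0$ is now supported on $\{0,2\}$.
3. Rotate columns $0$ and $2$ to make entry $(2,0)$ zero. Column $0$ is again supported on $\{0,1\}$.

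In each step, column $0$ starts inside the permitted support of the other column $i$. So column $i$ keeps its permitted support, and its squared diagonal entry grows by the square of the entry being removed. The result therefore lies in the same compact set, and its squared $(1,1)$ entry is $Y_{11}^2+Y_{10}^2$.

Maximality forces $Y_{10}=0$. Since $Y$ is invertible, $Y_{00}\ne0$. Thus $Y$ is admissible for $G$, and (1) gives $\mathcal M(G)=\mathcal M(H)$.

Theorem 1 of [11] uses three moves on lists of supports:

* a *column swap* exchanges two columns;
* a *reduction* requires two columns with equal supports;
* a *reversible acute rotation* requires supports $T\subset S$ with $|S\setminus T|=1$, and replaces them by $S$ and $S\setminus\{i\}$ for some $i\in T$.

The graphical moves in Theorem 2 of [11] are composed of these. Starting from $H$, the list always consists of the three distinct triples above and one pair. No reduction is ever possible, so there are always 11 permitted entries. The pattern of $G$ has only 10. ∎

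## 4. From sentences to linear systems

An *expression* is built from variables and the constant $1$ using $+,-,\times$. We need one external result, due to Schaefer and Štefankovič [19] and building on Jungeblut, Kleist and Miltzow [13].

**Theorem A.** *It is ∀∃ℝ-hard to decide sentences*
$$\Phi:\quad\forall x\in[-1,1]^p\ \exists y\in[-1,1]^q\ \ \varphi(x,y),$$
*where $\varphi$ is built by $\wedge$ and $\vee$ from atoms $f(x,y)\ge0$, each $f$ being an expression.*

This is the complementary form of the identity $\Sigma_2\mathbb R=\text{bc-}\Sigma_2^{<}\mathbb R$ in the revised arXiv version of [19].

Corollary 2 needs only $\Pi_2^{\mathrm p}$-hardness of these sentences, which is immediate. In a ∀∃-quantified CNF formula, replace the literals $x,\neg x,y,\neg y$ by the atoms $x\ge0$, $-x\ge0$, $y-1\ge0$, $-y-1\ge0$.

Fix a sentence $\Phi$ as in Theorem A.

**Lemma 5.** *After enlarging $p$ and $q$, one can compute in polynomial time an expression $P(x,y)$ such that the set*
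$$S=\{x\in[0,1]^p:\ P(x,y)=0\text{ for some }y\in[0,1]^q\}$$
*contains every $x\in[0,1]^p$ with $x_1\ge\frac12$, and $\Phi$ is true if and only if $S=[0,1]^p$.*

*Proof.* Substitute $2u-1$ for each variable $u$, so that all variables range over $[0,1]$. Add a new universal variable, called $x_1$, and replace $\varphi$ by $(2x_1-1\ge0)\vee\varphi$. Neither step changes the truth value.

An expression $f$ with $\ell$ leaves satisfies $|f|\le2^\ell$ on the cube. Replace each occurrence of an atom $f\ge0$ by $(f-2^\ell s)^2$, with a new existential variable $s\in[0,1]$. Then replace $\wedge$ by $+$ and $\vee$ by $\times$. All the expressions so obtained are nonnegative. By induction, each can be made zero by a choice of its new variables exactly when the corresponding subformula holds. ∎

Put $k=p+q$. We now express the vanishing of $P$ as the singularity of a matrix, in the spirit of Valiant [21]. The matrix may contain no fixed nonzero constants, since a graph cannot prescribe any.

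A *sorted system* consists of unknowns $\xi_a$ and equally many equations $e$, with the following data.

* Each unknown has a *sort* $s(a)\in\{1,2,3\}$.
* Each equation has a *type* $\tau(e)\in\{0,\dots,k\}$ and a set $A_e$ of unknowns of distinct sorts. If $\tau(e)\neq0$, only sorts $1$ and $2$ occur in $A_e$.

Given $g=(g_0,\dots,g_k)$ with $g_0\in\mathbb R^3$ and $g_1,\dots,g_k\in\mathbb R^2$, equation $e$ reads
$$\sum_{a\in A_e}g_{\tau(e),s(a)}\,\xi_a=0 .$$
Let $N(g)$ be the square coefficient matrix. Call $g$ *regular* if $g_0$ has no zero entry and $g_1,\dots,g_k$ are nonzero. For regular $g$ and $1\le i\le k$, put
$$h_i=\Big(\frac{g_{i1}}{g_{01}},\frac{g_{i2}}{g_{02}}\Big),\qquad t_i(g)=\frac{h_{i1}^2}{h_{i1}^2+h_{i2}^2}.$$
As $g_i$ rotates with $g_0$ fixed, $t_i(g)$ takes every value in $[0,1]$.

**Lemma 6.** *One can compute in polynomial time a sorted system such that, for every regular $g$, the matrix $N(g)$ is singular if and only if $P(t_1(g),\dots,t_k(g))=0$.*

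*Proof.* Using $g_{0,s(a)}\xi_a$ as the unknowns, we may assume that $g_0=(1,1,1)$ and $g_i=h_i$.

Start with one unknown $\xi_*$ and no equation. Each step below adds equally many unknowns and equations. The new equations determine the new unknowns uniquely and do not constrain the old ones.

*Signs and sorts.* Given an unknown $u$, add $u'$ of either other sort, with the type 0 equation $u+u'=0$. At most three such steps produce $u$ or $-u$, as desired, in any desired sort.

*Addition.* Given $u$ of sort 1 and $v$ of sort 2, add $w$ of sort 3, with the type 0 equation $u+v+w=0$. Together with the previous step, this produces sums and differences of arbitrary unknowns.

*Multiplication by $t_i$.* Given $u$, add two unknowns $\mu,\nu$. Use the previous steps to produce $\mu-u$ and $-\nu$ in sort 1, and $\nu$ and $\mu$ in sort 2. Then add two equations of type $i$:
$$h_{i1}(\mu-u)+h_{i2}\nu=0,\qquad h_{i1}(-\nu)+h_{i2}\mu=0 .$$
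Their determinant in $(\mu,\nu)$ is $-(h_{i1}^2+h_{i2}^2)\neq0$, and their solution has $\mu=t_iu$.

For an expression $f$ and an unknown $u$, we can now produce $f(t)u$ in a number of steps linear in the length of $f$. This follows by induction from $(f\pm f')u=fu\pm f'u$ and $(ff')u=f(f'u)$.

Produce an unknown equal to $P(t)\xi_*$, and add the type 0 equation setting it to zero. The system is now square. Its solutions correspond to the values of $\xi_*$ with $P(t)\xi_*=0$. ∎

## 5. From linear systems to unbounded fibres

Let $F$ be a pattern and let $\Pi$ be a set of pairs of distinct rows. Write $Z_v$ for row $v$ of $Z$. The *fibre* of $Z\in\mathbb R^F$ is
$$\{Z'\in\mathbb R^F:\ \langle Z'_v,Z'_w\rangle=\langle Z_v,Z_w\rangle\text{ for all }\{v,w\}\in\Pi\}.$$
We say that $Z$ *escapes* if its fibre contains an unbounded continuous path $Z(\theta)$, $0\le\theta<1$, with $Z(0)=Z$.

We say that $(F,\Pi)$ *encodes* $\Phi$ if the following hold.

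* **(E1)** The escaping points are dense in some nonempty open subset of $\mathbb R^F$.
* **(E2)** If $\Phi$ is true, they are dense in $\mathbb R^F$.
* **(E3)** If $\Phi$ is false, some point has a bounded fibre.

**Proposition 7.** *One can compute in polynomial time a pair $(F_0,\Pi)$ that encodes $\Phi$.*

*Proof.* Take the sorted system of Lemma 6. The pattern $F_0$ has four columns $0,1,2,3$ and the following rows.

| Rows | Support | Entries |
|---|---|---|
| three *anchors* for each column $j$ | $\{j\}$ | |
| $g_0$ | $\{1,2,3\}$ | $g_{01},g_{02},g_{03}$ |
| $g_i$ for $1\le i\le k$ | $\{1,2\}$ | $g_{i1},g_{i2}$ |
| four *companions* of $g_i$ for each $i>p$ | $\{1,2\}$ | |
| $r_a$ for each unknown $a$ | $\{0,s(a)\}$ | $\eta_a$ in column $0$, $\beta_a$ in column $s(a)$ |
| $\ell_e$ for each equation $e$ | $\{0\}\cup s(A_e)$ | $\alpha_e$ in column $0$, $\zeta_{ea}$ in column $s(a)$ for $a\in A_e$ |

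For $i>p$, the row $g_i$ and its four companions form a *block*. The *pinned entries* are all $\alpha_e$, all $\beta_a$, and all entries of $g_0,\dots,g_p$. The set $\Pi$ consists of:

1. all pairs of anchors of the same column;
2. for each pinned entry $(v,j)$, the pair formed by row $v$ and the first anchor of column $j$;
3. all pairs within a block;
4. the pairs $\{\ell_e,r_a\}$ for $a\in A_e$, and the pairs $\{\ell_e,g_{\tau(e)}\}$.

The entries $\chi=(\eta,\zeta)$ affect only the inner products in group 4. Prescribing those inner products gives the equations
$$\alpha_e\eta_a+\beta_a\zeta_{ea}=c_{ea}\quad(a\in A_e),\qquad \sum_{a\in A_e}g_{\tau(e),s(a)}\zeta_{ea}=c_e .$$
For fixed $\alpha$ and $\beta$, this is a square linear system $T(g)\chi=c$.

Call $Z$ *regular* if $g$ is regular and all $\alpha_e,\beta_a$ are nonzero. Regular points form a dense open set. At such a point, $T(g)\chi=0$ holds exactly when $\zeta_{ea}=-\alpha_e\eta_a/\beta_a$ and the vector $\xi_a=\eta_a/\beta_a$ satisfies $N(g)\xi=0$. Hence
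$$T(g)\text{ is singular}\iff P(t(g))=0.\tag{2}$$
Put $x(Z)=(t_1(g),\dots,t_p(g))$. This map is continuous on the regular points and has image $[0,1]^p$.

*Claim: every regular $Z$ with $x(Z)\in S$ is a limit of escaping points.*

If $T(g)$ is singular, then $Z$ escapes by moving $\chi$ along a kernel vector. Otherwise choose $y\in[0,1]^q$ with $P(x(Z),y)=0$. Rotate each block continuously and rigidly in its plane until $(t_{p+1},\dots,t_k)=y$. This preserves the inner products in groups 1–3 and gives a path $g(\theta)$ of regular tuples.

By (2), $T(g(\theta))$ becomes singular along this path. Stop at the first such time, and parametrize the path so that this time is $\theta=1$. For $\theta<1$, put
$$\chi(\theta)=T(g(\theta))^{-1}\,T(g(0))\,\chi ,$$
and keep the anchors and pinned entries fixed. We obtain a continuous path in the fibre of $Z$.

If this path is bounded, a limit point of $\chi(\theta)$ as $\theta\to1$ shows that
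$$\chi\in T(g(0))^{-1}\big(\operatorname{im}T(g(1))\big).$$
The right side is a proper linear subspace that does not depend on $\chi$. So an arbitrarily small change of $\chi$ makes $Z$ escape. This proves the claim.

The claim gives (E2). Applied to the open set of regular points with $t_1(g)>\frac12$, it also gives (E1).

For (E3), take $x\in[0,1]^p\setminus S$. Choose a regular $Z$ with $x(Z)=x$, with all anchor entries equal to $1$, and with the five rows of each block pairwise linearly independent. Let $Z'$ lie in its fibre.

The three anchor entries in a column of $Z'$ have pairwise products $1$, so they all equal $1$ or all equal $-1$. Changing the sign of a column changes neither norms nor inner products, so we may assume they equal $1$. By group 2, the pinned entries of $Z'$ then equal those of $Z$.

Take one row of a block and split the other four into two $2\times2$ matrices $A,B$. In $Z$, the matrix $BA^T$ is invertible. By group 3, it has the same value in $Z'$, and (AR) expresses the squared norm of the chosen row through inner products from group 3. Thus every block row has the same norm in $Z'$ as in $Z$.

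Consequently $g'$ lies in the compact set of regular tuples with $g'_i=g_i$ for $i\le p$ and $\|g_i'\|=\|g_i\|$ for $i>p$. Since $x\notin S$, (2) shows that $T$ is invertible throughout this set. So $\chi'=T(g')^{-1}c$ is uniformly bounded, and the fibre is bounded. ∎

We next arrange that every pair of rows is constrained.

**Lemma 8.** *One can compute in polynomial time a pattern $F_1$ that encodes $\Phi$ with respect to the set of all pairs of distinct rows.*

*Proof.* For each pair $\pi=\{v,w\}\notin\Pi$ of distinct rows of $F_0$, add a new row $n_\pi$ and a new column with support $\{v,w,n_\pi\}$. Call its entries $a_\pi,b_\pi,d_\pi$, in that order. Apart from those that vanish identically, the inner products of distinct rows are now
$$\langle Z_v,Z_w\rangle\quad\text{for }\{v,w\}\in\Pi,$$
and
$$\langle Z_v,Z_w\rangle+a_\pi b_\pi,\qquad a_\pi d_\pi,\qquad b_\pi d_\pi\qquad\text{for }\pi=\{v,w\}\notin\Pi .$$

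Suppose that $Z\in\mathbb R^{F_0}$ escapes along $Z(\theta)$ and that all new entries are nonzero. Put
$$\rho_\pi(\theta)=1+\frac{\langle Z_v,Z_w\rangle-\langle Z_v(\theta),Z_w(\theta)\rangle}{a_\pi b_\pi}.$$
On the maximal initial interval where all $\rho_\pi$ are positive, give the new columns the entries
$$\big(a_\pi\sqrt{\rho_\pi},\ \ b_\pi\sqrt{\rho_\pi},\ \ d_\pi/\sqrt{\rho_\pi}\big).$$
All the listed inner products stay constant. If the interval is $[0,1)$, the path is unbounded because $Z(\theta)$ is. Otherwise some $\rho_\pi$ tends to $0$, and $d_\pi/\sqrt{\rho_\pi}$ is unbounded. In both cases the extended point escapes. This proves (E1) and (E2).

Now suppose that $Z$ has a bounded fibre, and let $B$ bound all $|\langle Z'_v,Z'_w\rangle|$ on it. Set every new entry equal to a number $R$ with $R^2>2B$. At any point of the new fibre, $Z'$ lies in the old fibre, and
$$a'_\pi d'_\pi=b'_\pi d'_\pi=R^2,\qquad |a'_\pi b'_\pi-R^2|\le2B .$$
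Thus $a'_\pi=b'_\pi$, and this number is bounded and bounded away from zero. Hence $d'_\pi$ is bounded too. This proves (E3). ∎

## 6. Absorbing a column

Let $V_1$ be the row set of $F_1$. Form a pattern $F$ by adding to $F_1$:

* one row $z$;
* a column with support $\{v,z\}$ for each $v\in V_1$;
* one column $*$ with empty support.

Put $F^+=F\cup\{(z,*)\}$. In $F^+$, the column $*$ is the auxiliary column to be absorbed.

**Proposition 9.** *The set*
$$\mathcal A=\{Q\in\mathbb R^{F^+}:QQ^T\in\Gamma(F)\}$$
*has nonempty interior. It equals $\mathbb R^{F^+}$ if and only if $\Phi$ is true.*

*Proof.* Write $Q=(Z,a,b,\sigma)$. Here $Z\in\mathbb R^{F_1}$, the column $\{v,z\}$ has entry $a_v$ in row $v$ and entry $b_v$ in row $z$, and $\sigma=Q_{z*}$. For distinct $v,w\in V_1$, the matrix $K=QQ^T$ has entries
$$K_{vw}=\langle Z_v,Z_w\rangle,\quad K_{vv}=\|Z_v\|^2+a_v^2,\quad K_{vz}=a_vb_v,\quad K_{zz}=\sum_v b_v^2+\sigma^2 .$$

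Suppose that $Z$ escapes along $Z(\theta)$ and that all $a_vb_v$ are nonzero. Put $D_v(\theta)=K_{vv}-\|Z_v(\theta)\|^2$. These functions start positive. Since the path is unbounded, there is a first time $\theta_1<1$ at which one of them vanishes.

On $[0,\theta_1)$, the function
$$f(\theta)=\sum_v\frac{K_{vz}^2}{D_v(\theta)}$$
is continuous. It starts at $\sum_v b_v^2\le K_{zz}$ and tends to infinity as $\theta\to\theta_1$. Choose $\theta$ with $f(\theta)=K_{zz}$, and set
$$a'_v=\sqrt{D_v(\theta)},\qquad b'_v=K_{vz}/a'_v .$$
Then $(Z(\theta),a',b',0)\in\mathbb R^F$ has Gram matrix $K$, so $Q\in\mathcal A$.

The set $\mathcal A$ is closed because $\Gamma(F)$ is. So (E1) shows that $\mathcal A$ has nonempty interior. If $\Phi$ is true, (E2) shows that $\mathcal A=\mathbb R^{F^+}$.

If $\Phi$ is false, choose $Z$ with a bounded fibre, and choose $R$ larger than every row norm on that fibre. Take $a_v=R$ and $b_v=0$ for all $v$, and take $\sigma=1$. Suppose that $(Z',a',b',0)$ has the same Gram matrix $K$. Then $Z'$ lies in the fibre of $Z$, so
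$$(a'_v)^2\ge R^2-\|Z'_v\|^2>0 .$$
Since $K_{vz}=0$, all $b'_v$ vanish. This gives $K_{zz}=0$, contradicting $K_{zz}=1$. ∎

## 7. From Gram cones to graphs

From now on, $V$ and $C$ are the rows and columns of $F$ and $F^+$, and $m=|C|\ge2$.

**Proposition 10.** *In each of the three classes one can compute in polynomial time graphs $G,H$, where $H$ is $G$ plus one edge, with the following properties.*

* **(T1)** *There is a continuous surjection $\vartheta\mapsto Q(\vartheta)$ from the parameter space of $H$ onto $\mathbb R^{F^+}$ such that, whenever $Q(\vartheta)\in\mathcal A$, the covariance matrix given by $\vartheta$ lies in $\mathcal M(G)$.*
* **(T2)** *If $\mathcal M(H)\subseteq\overline{\mathcal M(G)}$, then $\mathcal A=\mathbb R^{F^+}$.*

*Proof.* In each case we build $G$ from $F$, and we build $H$ from $F^+$ by the same rule.

**Factor analysis graphs.** Let $G$ have loading pattern $\widehat F$. A parameter of $H$ is a pair $(\widehat Q,\Psi)$ with $\widehat Q=(Q;A;B)$, and we map it to $Q$. Lemma 4(1) gives (T1). Since $\Psi$ does not affect off-diagonal entries, Lemma 4(2) gives (T2).

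**Acyclic mixed graphs.** Let $W$ be the row set of $\widehat F$. The graph $G$ has vertex set $C\sqcup W$ and the edges

* $j\to v$ for all $j\in C$ and $v\in W$;
* $j\leftrightarrow v$ for $(v,j)\in\widehat F$.

Write $\Sigma/C=\Sigma_{WW}-\Sigma_{WC}\Sigma_{CC}^{-1}\Sigma_{CW}$. We claim that a positive definite $\Sigma$ lies in $\mathcal M(G)$ if and only if
$$\Sigma_{CC}\text{ is diagonal}\qquad\text{and}\qquad-\operatorname{off}(\Sigma/C)\in\operatorname{off}(\Gamma(\widehat F)).\tag{3}$$

Passing from $\Omega$ to $(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}$ preserves the $CC$ block and its Schur complement. It changes the $CW$ block to $\Omega_{CW}+\Omega_{CC}\Lambda_{CW}$, which can be any matrix. So $\Sigma\in\mathcal M(G)$ exactly when some permitted $\Omega$ has $\Omega_{CC}=\Sigma_{CC}$ and $\Omega/C=\Sigma/C$.

For a permitted $\Omega$, the blocks $\Omega_{CC}$ and $\Omega_{WW}$ are diagonal, and
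$$\Omega/C=\Omega_{WW}-\widehat Q\widehat Q^T,\qquad\text{where }\widehat Q=\Omega_{WC}\Omega_{CC}^{-1/2}\in\mathbb R^{\widehat F}.$$
This proves that (3) is necessary. Conversely, given (3), choose $\widehat Q\in\mathbb R^{\widehat F}$ with $\Sigma/C+\widehat Q\widehat Q^T$ diagonal, and set
$$\Omega_{CC}=\Sigma_{CC},\qquad\Omega_{WC}=\widehat Q\,\Sigma_{CC}^{1/2},\qquad\Omega_{WW}=\Sigma/C+\widehat Q\widehat Q^T .$$
Then $\Omega/C=\Sigma/C$, so $\Omega$ is positive definite. This proves the claim.

The same computation applies to $H$. Let $Q(\vartheta)$ consist of the $V$-rows of $\Omega_{WC}\Omega_{CC}^{-1/2}$. Every stack $(Q;A;B)$ with $Q\in\mathbb R^{F^+}$ arises, by taking $\Omega_{CC}=I$ and $\Omega_{WW}$ large. Now (T1) follows from (3) and Lemma 4(1). Property (T2) follows from (3), Lemma 4(2), and continuity of the Schur complement on positive definite matrices.

**Directed graphs.** The graph $G$ has vertices $v,v',v''$ for each $v\in V$, and a vertex $j$ for each $j\in C$. Its edges are

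* $v'\to v$ and $v''\to v$ for $v\in V$;
* $v\to j$ for $(v,j)\in F$;
* an edge from each $j\in C$ to every other vertex.

List the vertices in $C$ last. An admissible matrix then has the form
$$Y=\begin{pmatrix}J&\widetilde Q\\ W_1&W_2\end{pmatrix}.$$
Column $v$ of $J$ is supported on $\{v,v',v''\}$, and columns $v',v''$ of $J$ have only their diagonal entries. So $J$ is triangular in a suitable order and is invertible. The block $\widetilde Q$ is a matrix $Q\in\mathbb R^F$ padded with zero rows; for $H$ we have $Q\in\mathbb R^{F^+}$ instead. The blocks $W_1,W_2$ have no prescribed zeros.

For (T1), let $Q(\vartheta)$ be the block $Q$ of $Y=(I-\Lambda)\Omega^{-1/2}$. Taking $J=I$, $W_1=0$ and $W_2=I$ shows surjectivity.

Suppose that $Q\in\mathcal A$. By (O), an orthogonal transformation of the last $m$ columns of $Y$ moves $Q$ into $\mathbb R^F$ and preserves $J$ and $YY^T$. Call the result $Y$ again. It remains to make the diagonal entries of $W_2$ nonzero.

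Let $\mathcal N$ be the kernel of $(J\ \ \widetilde Q)$, which has dimension $m$. Extend each $R\in SO(\mathcal N)$ by the identity on $\mathcal N^\perp$. Then $YR$ has the same upper block row and the same Gram matrix as $Y$. For $j\in C$,
$$(YR)_{jj}=\text{const}+\langle \bar Y_j,R\bar\delta_j\rangle ,$$
where $\delta_j$ is the standard basis vector and bars denote orthogonal projection onto $\mathcal N$.

We have $\bar Y_j\ne0$, since the rows of $Y$ are linearly independent. We have $\bar\delta_j\ne0$, since invertibility of $J$ gives a vector in $\mathcal N$ with $j$th coordinate $1$. As $m\ge2$, the entry $(YR)_{jj}$ is therefore a nonconstant analytic function on the connected manifold $SO(\mathcal N)$. Its zero set is nowhere dense. Some $R$ avoids all $m$ zero sets, and then $YR$ is admissible for $G$. By (1), this proves (T1).

For (T2), let $Q\in\mathbb R^{F^+}$. Form $Y$ with every permitted entry of $J$ equal to $1$, with $W_1=0$ and with $W_2=I$. It is admissible for $H$. By the hypothesis and (1), $YY^T=\lim Y_nY_n^T$ for matrices $Y_n$ admissible for $G$.

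The entries of $Y_nY_n^T$ at $(v,v')$, $(v,v'')$ and $(v',v'')$ are the pairwise products of the three entries in column $v$ of $J_n$. All three tend to $1$, so $(J_n)_{vv}^2\to1$. The $V\times V$ block gives
$$\operatorname{diag}\big((J_n)_{vv}^2\big)+Q_nQ_n^T\ \longrightarrow\ I+QQ^T .$$
Hence $Q_nQ_n^T\to QQ^T$. Since $\Gamma(F)$ is closed, $Q\in\mathcal A$. ∎

## 8. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* By Theorem A we may assume that $\Phi$ has the form used in Section 4. Take $G,H$ from Proposition 10. Since $G$ is a subgraph of $H$, we have $\mathcal M(G)\subseteq\mathcal M(H)$. Statement (a) follows from Proposition 9 and (T1). Statement (b) follows from Proposition 9 and (T2).

For (c), recall that $\mathcal A$ has nonempty interior. By (T1), a nonempty open set of parameters of $H$ gives covariance matrices in $\mathcal M(G)$. Take a polynomial that vanishes on $\mathcal M(G)$ and compose it with the rational parametrization of $\mathcal M(H)$. The composition vanishes on an open set, hence identically. So the polynomial vanishes on $\mathcal M(H)$.

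Statements (a) and (b) prove ∀∃ℝ-hardness for both notions of equivalence. It remains to prove membership in ∀∃ℝ.

For a mixed graph, $\Sigma\in\mathcal M(G)$ is expressed by an existential formula of polynomial size. It says that there are $\Lambda,\Omega$ with the prescribed zeros, and square matrices $R,R'$, such that
$$(I-\Lambda)^T\Sigma(I-\Lambda)=\Omega=RR^T,\qquad RR'=I .$$
For a factor analysis graph, the definition is already such a formula.

Thus $\mathcal M(G)\subseteq\mathcal M(H)$ is a ∀∃-sentence: for every $\Sigma$ and every witness for $G$, there is a witness for $H$. For $\mathcal M(G)\subseteq\overline{\mathcal M(H)}$, also quantify universally over $\varepsilon>0$, and ask for $\Sigma'\in\mathcal M(H)$ with $\|\Sigma-\Sigma'\|^2<\varepsilon$. Either notion of equivalence is a conjunction of two such sentences, which is again a ∀∃-sentence. ∎

*Proof of Corollary 2.* The problem is both NP-hard and coNP-hard. A criterion as in item 1 would put it in P. A sequence of moves as in item 2 would certify equivalence and put it in NP. A coordinate with different values in item 3 would certify inequivalence and put it in coNP. ∎

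**Scope.** Our acyclic mixed graphs contain bows, and our directed graphs contain 2-cycles. In all three classes the degrees are unbounded. Theorem 1 therefore does not exclude efficient criteria for bow-free, simple or bounded-degree graphs.

## References

1. R. A. Ali, T. S. Richardson, P. Spirtes. Markov equivalence for ancestral graphs. *Ann. Statist.* 37 (2009).
2. C. Améndola, P. Dettling, M. Drton, F. Onori, J. Wu. Structure learning for cyclic linear causal models. *UAI* 2020.
3. T. W. Anderson, H. Rubin. Statistical inference in factor analysis. *Proc. Third Berkeley Symposium*, 1956.
4. A. Asiaee, S. Pal, J. O'Quinn, J. P. Long. Identifying and estimating sparsest representations of linear Gaussian causal models with hidden confounding. arXiv:2611.39959.
5. D. M. Chickering. A transformational characterization of equivalent Bayesian network structures. *UAI* 1995.
6. H. Dai, I. Albrecht, P. Spirtes, K. Zhang. Distributional equivalence in linear non-Gaussian latent-variable cyclic causal models: characterization and learning. arXiv:2603.04780.
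7. J. Dörfler, B. van der Zander, M. Bläser, M. Liśkiewicz. On the complexity of identification in linear structural causal models. arXiv:2407.12528.
8. M. Drton. Algebraic problems in structural equation modeling. *Adv. Stud. Pure Math.* 77 (2018). arXiv:1612.05994.
9. M. Drton, A. Grosdos, I. Portakal, N. Sturma. Algebraic sparse factor analysis. arXiv:2312.14762.
10. M. Drton, J. Yu. On a parametrization of positive semidefinite matrices with zeros. *SIAM J. Matrix Anal. Appl.* 31 (2010).
11. A. Ghassami, A. Yang, N. Kiyavash, K. Zhang. Characterizing distribution equivalence and structure learning for cyclic and acyclic directed graphs. *ICML* 2020. arXiv:1910.12993.
12. J. Johnson, P. Semnani. Characteristic imsets for cyclic linear causal models and the Chickering ideal. arXiv:2506.13407.
13. P. Jungeblut, L. Kleist, T. Miltzow. The complexity of the Hausdorff distance. *Discrete Comput. Geom.* 71 (2024).
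14. S. Khorasani, A. Najar, S. Salehkaleybar, N. Kiyavash. Differentiable structure learning for cyclic linear Gaussian models with latent confounders. arXiv:2609.38618.
15. S. W. Mogensen. Weak equivalence of local independence graphs. arXiv:2302.12541.
16. S. W. Mogensen, N. R. Hansen. Graphical modeling of stochastic processes driven by correlated errors. arXiv:2005.07568.
17. C. Nowzohour, M. H. Maathuis, R. J. Evans, P. Bühlmann. Distributional equivalence and structure learning for bow-free acyclic path diagrams. *Electron. J. Stat.* 11 (2017).
18. T. van Ommen. Efficiently deciding algebraic equivalence of bow-free acyclic path diagrams. *UAI* 2024. arXiv:2406.09049.
19. M. Schaefer, D. Štefankovič. Beyond the existential theory of the reals. *Theory Comput. Syst.* 68 (2024). Revised version with corrections: arXiv:2210.00571.
20. M. Studený, R. Hemmecke, S. Lindner. Characteristic imset: a simple algebraic representative of a Bayesian network structure. *PGM* 2010.
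21. L. G. Valiant. Completeness classes in algebra. *STOC* 1979.
22. T. Verma, J. Pearl. Equivalence and synthesis of causal models. *UAI* 1990.
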